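\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\CQ}{\mathrm{CQ}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ad}{\mathrm{ad}}
\title{Church's Synthesis\\[4pt]\large How much stratified comprehension can be added to ZFC?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.} Church showed that the sets of ZFC can live inside a universe which is closed under complements, and in which every image of a well-founded set is still a set. This adds to ZFC the part of Quine's NF which uses two types. With four types, the result is contradictory. I settle the remaining case: three types can be added. Indeed, for every inaccessible $\kappa$, Grishin's $\NF_3$ has a model whose well-founded part is $V_\kappa$, and in which any fewer than $\kappa$ objects form a set. The third type has an exact price. If the well-founded sets satisfy $V=\HOD$, the resulting theory is equiconsistent with Kelley--Morse class theory; and in any case it proves that ZFC is consistent. So no Church--Oswald construction within ZFC can reach it.
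\end{quote}

\noindent
Zermelo--Fraenkel set theory offers us Replacement, but no big sets. Quine's NF offers us big sets, but only stratified Replacement. Church (1974) showed that we can have something of both. He surrounded the well-founded sets with a universal set and complements, without disturbing Replacement for well-founded domains, and he raised the prospect of at least a partial synthesis of the two theories.

Button's Boolean Level Theory, BLT, shows how natural Church's first step is. It has an iterative motivation, and with suitable axioms of height it is definitionally equivalent to ZF (Button 2021, Part 3). But BLT also shows how short that step is. It refutes Powersets, and it refutes the existence of so simple a set as $\{x:\emptyset\in x\}$. How much further can the synthesis go?

There is a standard yardstick for such questions: count the types needed to stratify an instance of comprehension. BLT supplies two-typed comprehension. Four-typed comprehension is all of NF, which is known to be too much. The aim of this paper is to show that three-typed comprehension can be had in full, and to calculate what it costs.

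I state the problem and its solution in \S\ref{s:problem}. The models come from a simple idea, that sets can be specified by counting within Venn diagrams (see \S\ref{s:venn}); the work lies in making that idea survive infinite intersections (see \S\ref{s:limits}). I then show that the third type brings impredicative classes with it (see \S\ref{s:price}), and end by discussing earlier work (see \S\ref{s:history}). The proofs are in the appendices.

\setcounter{section}{-1}
\section{Preliminaries}\label{s:prelim}
I reserve `set' for the objects of the theory or model under discussion. A \emph{collection} of such objects may or may not be the extension of a set. When a result is proved within a particular theory, that theory is named in brackets.

For $n\geq 2$, the theory $\NF_n$ consists of Extensionality and all those comprehension axioms $\exists y\forall x(x\in y\leftrightarrow\phi)$, with $y$ not free in $\phi$, which can be stratified using only the types $0,\dots,n-1$. So $\NF_2$ says, in effect, that singletons exist and that the sets form a boolean algebra. $\GB$ is G\"odel--Bernays class theory. $\KM$ is Kelley--Morse class theory, with Global Choice. $\ZFC^-$ is ZFC without Powersets, formulated with Collection and the well-ordering principle; there, calling $\kappa$ inaccessible includes the claim that $V_\kappa$ exists. I shall use three published results.

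\begin{fact}[Grishin 1972]\label{f:grishin}
$\NF_4$ is equivalent to $\NF$.
\end{fact}
\begin{fact}[see Forster 1995, ch.\,2]\label{f:T}
In $\NF$, the order types of well-orderings form a well-ordered set. An unstratified formula defines a strictly increasing operation, $T$, on that set, and there is an order type $\Omega$ with $T\Omega<\Omega$.
\end{fact}
\begin{fact}[Marek and Mostowski 1975; see also Williams 2018, ch.\,2]\label{f:marek}
If $\KM$ is consistent, so is $\ZFC^-+V{=}L+{}$`there is an inaccessible cardinal'.
\end{fact}

\section{Church's problem}\label{s:problem}
I begin by saying which sets are to behave as ZFC says they should.

\begin{define}\label{d:wf}
A set is \emph{well-founded} iff it belongs to a transitive set, each of whose non-empty subsets has an $\in$-minimal member. A set is \emph{low} iff it is the range of a function whose domain is well-founded.
\end{define}\noindent
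Functions are sets of Kuratowski pairs. In the theories I am about to define, `ordinal', `cardinal' and `$\omega$' have their usual meanings among the well-founded sets. By \emph{Church's axioms} I mean the following, where $\phi$ is any formula at all. It may have parameters, it need not be stratified, and its quantifiers range over everything.
\begin{description}
\item[Union.] Every set has a union.
\item[Well-founded ZFC.] Each axiom of ZFC holds, relativized to the well-founded sets.
\item[Low Replacement.] If $a$ is well-founded, and for each $x\in a$ there is at most one $y$ with $\phi(x,y)$, then $\{y:(\exists x\in a)\phi(x,y)\}$ is a set.
\item[Dependent Choice.] If $\forall x\exists y\,\phi(x,y)$, then for any $x$ there is a function $f$ on $\omega$ with $f(0)=x$ and $(\forall n\in\omega)\phi(f(n),f(n+1))$.
\end{description}
The list is not verbatim Church's, but it holds in the models obtained by his method. The crucial axiom is Low Replacement. It says that any things whatever form a set, provided that they are few enough. Without it, we would merely have placed two set theories side by side.

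\begin{define}
$\CQ_n$, for Church--Quine, is $\NF_n$ together with Church's axioms.
\end{define}\noindent
Here, then, is the main result.

\begin{thm}\label{t:main}\leavevmode
\begin{enumerate}
\item $\CQ_2$ is equiconsistent with $\ZFC$.
\item $\CQ_3$ is consistent if $\KM$ is, and it proves that $\ZFC$ is consistent. Adding the axiom that the well-founded sets satisfy $V=\HOD$ yields a theory which is equiconsistent with $\KM$.
\item $\CQ_4$ is inconsistent.
\end{enumerate}
\end{thm}\noindent
Clause (1) is due to Church, and clause (3) is essentially due to Rosser and Wang (see \S\ref{s:history}). They are included to show that clause (2), which is new, is the last word on the number of types.

The third type supplies a great deal. In $\CQ_3$, \emph{every} set has a complement, a union and a powerset. For every $a$, both $\{x:a\in x\}$ and $\{\{x\}:x\in a\}$ exist. Every low set has a Frege cardinal, i.e.\ a set of all the sets of its size. And there are sets such as that of all finite sets, or that of all sets whose cardinality is a regular cardinal.

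\section{Venn universes}\label{s:venn}
In BLT, we specify a set by listing its members or listing its non-members. To obtain a third type, we should allow ourselves to specify sets by counting:

\begin{quote}
\textbf{The Venn Story.} Take a few sets, and draw their Venn diagram. Take a condition on $x$ which concerns only how many members, and how many non-members, $x$ has in each region of that diagram. The things which meet that condition form a set. Every set can be described in this way.
\end{quote}\noindent
For example, $x\in\wp a$ iff $x$ has no members in the region outside $a$; and $a\in x$ iff $x$ has one member in the region $\{a\}$.

To make this precise, fix an inaccessible cardinal $\kappa$. A collection is \emph{small} iff its cardinality is below $\kappa$, and \emph{large} otherwise. Its \emph{size} is its cardinality if it is small, and is $\infty$ if it is large, where $\infty$ is some fixed member of $V_\kappa$ which is not an ordinal. A sum of a small number of sizes is $\infty$ iff one of the summands is.

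\begin{define}
Let $u=(u_i)_{i\in I}$ be a family of subcollections of some domain, with $I\in V_\kappa$. Each $\sigma\in 2^I$ determines a \emph{region}, $\{z:(\forall i\in I)(z\in u_i\leftrightarrow\sigma(i)=1)\}$. The \emph{diagram} of $u$ sends each $\sigma$ to the size of its region. The \emph{profile} of a collection $x$ over $u$ sends each $\sigma$ to a pair of sizes: that of the part of the region inside $x$, and that of the part outside $x$.
\end{define}\noindent
Diagrams and profiles are members of $V_\kappa$. So the Story's `conditions' are subsets of $V_\kappa$; they are monadic generalized quantifiers, in the tradition of Mostowski (1957). We need a supply of them.

\begin{define}
A \emph{stock} is a family $\C$ of subsets of $V_\kappa$ such that $|\C|=\kappa$, and $(V_\kappa,\C)\models\GB$, and $\{\langle i,q\rangle:i\in I\land q\in Q_i\}\in\C$ whenever $I\in V_\kappa$ and each $Q_i\in\C$.
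\end{define}\noindent
In an extensional structure, I identify each object with its extension. Given a small family of sets $u$, I write $Q[u]$ for the collection of all those sets whose profile over $u$ lies in $Q$.

\begin{define}\label{d:venn}
A \emph{Venn universe} for $\C$ is an extensional structure in which:
\begin{enumerate}
\item[(V1)] singletons exist, and the sets are closed under complements and small unions;
\item[(V2)] every large set is the union of two disjoint large sets;
\item[(V3)] a collection is a set iff it is $Q[u]$, for some $Q\in\C$ and small family of sets $u$;
\item[(V4)] the well-founded part of the structure is isomorphic to $V_\kappa$.
\end{enumerate}
\end{define}\noindent
The positive half of Theorem \ref{t:main} rests on two results. The first is the heart of the paper (see \S\ref{a:build}); the second says that three-typed formulas can do nothing but count (see \S\ref{a:three}).

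\begin{thm}[$\ZFC^-$]\label{t:exist}
Every stock has a Venn universe.
\end{thm}
\begin{thm}[$\ZFC^-$]\label{t:nf3}
Every Venn universe satisfies Church's axioms. Moreover, for each axiom $\theta$ of $\NF_3$ there is an axiom $\theta^*$ of $\KM$ such that, if $(V_\kappa,\C)\models\theta^*$, then every Venn universe for $\C$ satisfies $\theta$.
\end{thm}\noindent
Taking a stock which is an elementary substructure of $(V_\kappa,\wp V_\kappa)$, we obtain a standard model, in which Low Replacement holds in its full second-order form:

\begin{cor}[ZFC]\label{c:standard}
For every inaccessible $\kappa$, there is a model of $\CQ_3$ whose well-founded part is $V_\kappa$, and in which every collection of fewer than $\kappa$ objects is a set.
\end{cor}

\section{The trouble with limits}\label{s:limits}
One might hope to build a Venn universe by a straightforward recursion. After all, once we know the diagram of $u$, we know which profiles over $u$ can be realized, and in how many ways; so we know the size of $Q[u]$.

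But let $t_0$ be the universe, and let $t_{n+1}=\{\{x\}:x\in t_n\}$. By Low Replacement, the $t_n$ form a set, so they have an intersection, $t$. To find the size of $t$, we turn to its description, and learn only that $t=\{\{x\}:x\in t\}$. The recursion has gone round in a circle. Nor can we assign sizes to such intersections as we please. Their sizes determine which profiles can be realized, and the sets which realize those profiles must themselves fall into regions where there is room for them.

The construction of \S\ref{a:build} deals with this using three ideas. First, we let the regions grow until they stop, adding a new object to an old set only when doing so cannot change any of that set's earlier profiles. Second, we reserve room for sets which we cannot yet define, using temporary `blurred' objects. Third, we keep the growth well-founded, apart from a small number of exceptions at each stage; a counting argument then shows that every large region can eventually be split.

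The exceptions are needed. In BLT, the well-founded sets are exactly the hereditarily low sets. With a third type, that is impossible (see \S\ref{a:classes}):

\begin{prop}[$\CQ_3$]\label{p:low}
There is a set of all low sets. There is also a transitive set of low sets which has a member that is not well-founded.
\end{prop}

\section{The price of the third type}\label{s:price}
Given any set $C$, let $C^\dagger$ be the collection of those ordinals $\alpha$ such that some low member of $C$ has cardinality $\aleph_\alpha$. Think of the $C^\dagger$s as classes of ordinals. Three types are enough to quantify over them whilst defining another, so we have (see \S\ref{a:classes}):

\begin{thm}[$\CQ_3$]\label{t:classes}
The well-founded sets, together with the classes $C^\dagger$, satisfy Separation and Replacement for all formulas of the two-sorted language, and impredicative comprehension for classes of ordinals.
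\end{thm}\noindent
This yields the lower bounds in Theorem \ref{t:main}. It also marks a boundary for Church's method. Say that a \emph{Church--Oswald interpretation} is an interpretation of the language of set theory in ZFC for which ZFC proves two things: every set of its objects is the extension of one of its objects; and the objects which it takes to be well-founded are exactly the resulting copies of the ordinary sets.

\begin{cor}\label{c:co}
If $\ZFC$ is consistent, then no Church--Oswald interpretation interprets $\NF_3$. Nor is any extension of $\CQ_3$ interpretable in $\ZFC$ in any other way.
\end{cor}\noindent
So the definitional equivalence between ZF and a boolean set theory cannot be extended to three types. Boolean operations on sets add nothing to our mathematical commitments. Three-typed comprehension commits us to a theory of classes.

\section{Conclusion, and predecessors}\label{s:history}
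Church's synthesis can be carried exactly one type beyond the boolean operations. It then delivers unrestricted Union, Powersets and complements, and it has the strength of Kelley--Morse, in the sense of Theorem \ref{t:main}.

Let me note two limits to what I have shown. The construction of a Venn universe involves many choices, and I claim no categoricity result, nor a definitional equivalence with $\KM$. And Church's own theory has certain generalized cardinals whose definitions need more than three types; I have not tried to add those.

\subsection{Church, Oswald, Forster, and Button}
The method of extending the well-founded sets with coded big sets is due to Church (1974) and Oswald (1976). Mitchell (1976) adapted it to obtain powersets, Sheridan (2016) to obtain the singleton function, and Forster (2001) to obtain the sets $\{x:a\in x\}$. Forster (2008) recast it as an iterative conception, and Button (2021; 2025) axiomatized that conception and proved that it yields theories which are definitionally equivalent with ZF-like theories. Each of these constructions adds some chosen operations, and each works within ZF or ZFC. Corollary \ref{c:co} explains why none of them reaches $\NF_3$. My `recipes', which describe a set as a class with a few exceptions, descend from theirs.

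\subsection{Grishin, Boffa, Crabb\'e, and Pabion}
Grishin (1969) proved that $\NF_3$ is consistent, and Boffa and Crabb\'e (1975) analysed its theorems. The idea that three-typed structure is controlled by an atomic boolean algebra in which every big set splits comes from this work, and it lies behind \S\ref{a:three}. But their models are obtained by a back-and-forth argument between countable algebras, which does not provide for infinite intersections, and so does not deliver Low Replacement.

Pabion (1980) showed that three-typed type theory with Infinity has the strength of second-order arithmetic. Clause (2) of Theorem \ref{t:main} is an analogue, with the ordinals in place of the natural numbers. Coding relations by unordered pairs, as in \S\ref{a:classes}, is a standard device of that literature, usually credited to Henrard.

\subsection{Rosser, Wang, Holmes, and Wilshaw}
Rosser and Wang (1950) showed that NF has no standard model. The proof that $\CQ_4$ is inconsistent is the familiar descending-sequence form of their argument. Holmes and Wilshaw (2015) have since proved that NF itself is consistent. This does not affect Church's problem, since no model of NF has a set for every countable collection of its objects. Corollary \ref{c:standard} shows that $\NF_3$ is quite different in this respect.

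\appendix
\section{Building a Venn universe}\label{a:build}
In this appendix I prove Theorem \ref{t:exist}. Fix a stock, $\C$. I shall build $\kappa$ many \emph{nodes}. They are born in a well-ordered sequence, spread over \emph{stages} $\alpha<\kappa$. Only the \emph{real} nodes will belong to the Venn universe; the others are there to reserve room.

\subsection{Addresses and recipes}
During stage $\alpha$, every node has an \emph{address} in $2^\alpha$. Just after stage $\alpha$ comes \emph{step} $\alpha$, which appends a digit to every address.

For $\beta\leq\alpha$ and $\sigma\in2^\beta$, the \emph{$\beta$-cell} $[\sigma]$ is the collection of nodes born so far whose addresses begin with $\sigma$. For $s\subseteq2^\beta$, the \emph{$\beta$-class} $[s]$ is $\bigcup_{\sigma\in s}[\sigma]$. So cells and classes may grow as nodes are born. The $\beta$-cells are the regions of a Venn diagram, and a \emph{$\beta$-profile} is the profile, over that diagram, of some collection of nodes. It is \emph{rigid} iff it has a zero entry at every large $\beta$-cell, and \emph{loose} otherwise. By summation, a $\beta$-profile determines a $\gamma$-profile for each $\gamma<\beta$.

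A node $z$ born at stage $\gamma$ has a \emph{recipe} $(s_z,a_z,b_z)$. Here $s_z\subseteq2^\gamma$; and $a_z$ is a small collection of nodes, the \emph{exceptions} of $z$; and $b_z$, the \emph{blur} of $z$, is either empty or a large collection of nodes. Exceptions and blur are born before $z$, unless $z$ is one of a few special nodes called \emph{seeds}. Say that $z$ is \emph{sharp} iff $b_z=\emptyset$, and \emph{blurred} otherwise. The \emph{extension} of $z$ is
\[z^\bullet=[s_z]\sd a_z.\]
The \emph{$\beta$-profile of $z$} is the $\beta$-profile of $z^\bullet$, except that its value is $(\infty,\infty)$ at any $\beta$-cell which has a large intersection with $b_z$. These profiles are related by summation as $\beta$ varies. In particular, every profile of a blurred node is loose.

Stage $0$ begins with the \emph{initial} nodes. These are the members of $V_\kappa$, born in order of rank, where $z$ has the recipe $(\emptyset,\{y:y\in z\},\emptyset)$. Initial nodes and seeds are \emph{real}. Any other node is \emph{real} iff it is sharp and all its exceptions are real.

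Each step $\beta$ is of one of two kinds. A \emph{quantifier step} chooses $Q_\beta\in\C$, and gives the digit $1$ to exactly those nodes whose $\beta$-profiles are in $Q_\beta$. A \emph{naming step} chooses an existing real node, and gives the digit $1$ to it alone. A node which is born later receives its address by the same rules, applied to the profiles which its recipe determines.

So each $\beta$-profile $p$ determines an address, $\ad(p)\in2^\beta$, which has $0$ at all naming steps. Every node with $\beta$-profile $p$ lies in $[\ad(p)]$, unless it was named before step $\beta$. Only a small number of nodes were so named, and each is alone in its $\beta$-cell.

I shall ensure that distinct sharp nodes always have distinct extensions, and that the following hold from the end of stage $\beta$ onwards:
\begin{enumerate}
\item[(S1)] Every collection with a rigid $\beta$-profile is the extension of a sharp node.
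\item[(S2)] Every loose $\beta$-profile is the $\beta$-profile of $\kappa$ many nodes.
\item[(S3)] Every new node lands in a large $\beta$-cell. For each existing node $z$, it falls on a side of $z^\bullet$ (inside or outside) which is already large within that cell.
\end{enumerate}
By (S3), neither the small $\beta$-cells nor the $\beta$-profiles of nodes ever change again. So addresses never need revision, and (S1) and (S2) persist once they are true. All of this is preserved by taking unions at limits.

\subsection{The construction}
Suppose we have reached stage $\alpha$. Call $\sigma\in2^\alpha$ \emph{open} iff $[\sigma\res\beta]$ is large for every $\beta<\alpha$. The \emph{default side} at $\sigma$ of a recipe $(s,a,b)$ is the inside of $[s]\sd a$ if $\sigma$ extends a member of $s$, and the outside otherwise. A recipe is \emph{safe} iff, for every open $\sigma$ and every $\beta<\alpha$, its default side at $\sigma$ has a large intersection with $[\sigma\res\beta]$.

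Recipes from a stage $\gamma<\alpha$ are automatically safe, since their default side at $\sigma$ includes all but a small part of $[\sigma\res\gamma]$. For new recipes, we have:

\begin{lem}\label{l:safe}
If $s\subseteq2^\alpha$ and $a$ is small, then $x=[s]\sd a$ is the extension of a safe recipe.
\end{lem}
\begin{proof}
Let $\sigma$ be open. If $[\sigma]$ is large, the existing default side is large within $[\sigma]$, and hence within each $[\sigma\res\beta]$. Suppose $[\sigma]$ is small. The cells $[\sigma\res\beta]$ are large and decreasing, so one side of $x$ is large within all of them: otherwise both sides would be small within one of them. Make that side the default at $\sigma$, and adjust the exceptions within $[\sigma]$ so that the extension is unchanged. The small $\alpha$-cells have a small union, so the exceptions remain small.
\end{proof}\noindent
Stage $\alpha$ proceeds in \emph{rounds}. In each round, we simultaneously do two things.
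\begin{enumerate}
\item[(i)] For each collection of the form $[s]\sd a$, with $s\subseteq2^\alpha$ and $a$ small, which is not yet the extension of a sharp node, we add one sharp node with a safe recipe for it.
\item[(ii)] For each $\alpha$-profile $p$ which takes the value $(\infty,\infty)$, we add one blurred node with that profile and a safe recipe. Its blur consists of all the existing nodes in the cells where $p$ takes that value; on the other cells, some $[s]\sd a$ realizes $p$.
\end{enumerate}
Since $\kappa^{<\kappa}=\kappa$, a round adds at most $\kappa$ nodes.

\begin{lem}\label{l:round}
A round respects \textup{(S3)} for every $\beta<\alpha$.
\end{lem}
\begin{proof}
Let $y$ be a new node, whose recipe has $\beta$-profile $p$. If $p$ were rigid, then $y$ would be sharp, and by (S1) its extension would already belong to a sharp node, contrary to (i). So $p$ is loose. By (S2), $[\ad(p)]$ is large, and this is where $y$ lands. Hence the address of $y$ is open. Now $y$ is not an exception of any node, so it falls on the default side of each, which is large within its $\beta$-cell by safety.
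\end{proof}\noindent
The last sentence also applies to the nodes born in the same round as $y$. So they retain the profiles which were used to compute their addresses.

A \emph{block} is a sequence of $\kappa$ rounds. We run blocks until we complete one which has the same large $\alpha$-cells at its end as at its beginning. This takes only a small number of blocks, since there is only a small number of $\alpha$-cells. As $\kappa$ is regular, the small $\alpha$-cells stop growing at some round of that last block. From then on, new nodes enter only large $\alpha$-cells, and fall on default sides, so $\alpha$-profiles do not change.

It follows that, at the end of the block, every $[s]\sd a$ is the extension of a sharp node: one is supplied in any sufficiently late round, and its defaults agree with $s$ on all large cells. This gives (S1) for $\alpha$. It also gives (S2) for loose profiles which never take the value $(\infty,\infty)$, since each such profile is realized by $\kappa$ many collections of that form. Clause (ii) gives (S2) for the other loose profiles.

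To finish stage $\alpha$, we plant the seeds. Let $\Lambda$ be the set of $\sigma\in2^\alpha$ such that $[\sigma]$ contains $\kappa$ many initial nodes. Only a small number of initial nodes lie outside $[\Lambda]$, so only a small number have all their members outside $[\Lambda]$. Hence for each $\sigma\in\Lambda$ we can choose an initial node $x_\sigma\in[\sigma]$, with a member $y_\sigma\in[\sigma']$ for some $\sigma'\in\Lambda$. We add sharp nodes $q_\sigma$, for $\sigma\in\Lambda$, where $q_\sigma$ has address $\sigma$, and $s_{q_\sigma}=\emptyset$, and
\[q_\sigma^\bullet=(x_\sigma^\bullet\setminus\{y_\sigma\})\cup\{q_{\sigma'}\}.\]
Then $q_\sigma$ has the same $\alpha$-profile as $x_\sigma$, so its address obeys the rules. Seeds enter large $\alpha$-cells, and fall on the default sides of all older nodes, so they respect (S3) and preserve (S1) and (S2). Their extensions differ from each other, since their profiles do. They also differ from those of older nodes, since any older extension which contains a new seed is large.

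It remains to schedule the steps. There are $\kappa$ many tasks, so routine bookkeeping ensures that:
\begin{enumerate}
\item[(B1)] every real node is named at some step;
\item[(B2)] for every $\alpha$ and $Q\in\C$, there is a quantifier step $\beta\geq\alpha$ which gives the digit $1$ to exactly those nodes whose $\alpha$-profiles are in $Q$.
\end{enumerate}
This completes the construction. From now on, cells and classes are taken in the completed structure, and a \emph{class} is an $\alpha$-class for some $\alpha<\kappa$. The classes are closed under complements and small unions. By (B1), every small collection of real nodes is a class, and so is the extension of every real node.

\subsection{Removing the unreal nodes}
We must check that sizes do not depend upon the unreal nodes, and that large classes split.

\begin{lem}\label{l:unreal}
If $z$ is unreal and is born by the end of stage $\alpha$, then its $\alpha$-profile is loose and its $\alpha$-cell is large. Hence small cells contain only real nodes, and every class is the extension of a real node.
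\end{lem}
\begin{proof}
Use induction on birth. If $z$ is blurred, its profile is loose. Otherwise $z$ has an unreal exception, whose $\alpha$-cell is large by the induction hypothesis; so the profile of $z$ has no zero entry at that cell, and is again loose. Since $z$ is never named, its $\alpha$-cell is large by (S2). Nodes born after stage $\alpha$ avoid the small $\alpha$-cells by (S3).

Finally, a class has a rigid $\alpha$-profile for all sufficiently large $\alpha$. So it is the extension of a sharp node, by (S1), and we have just seen that this node must be real.
\end{proof}

\begin{lem}\label{l:split}
Every large cell is divided into two large parts by some class.
\end{lem}
\begin{proof}
Fix $\alpha$, and call a large $\alpha$-cell \emph{whole} iff no class so divides it. Let $W$ be the collection of nodes in whole cells at the end of stage $\alpha$. If there is a whole cell, then $W$ is large; so it suffices to show that $W$ is small. Let $P$ be the set of $\alpha$-profiles $p$ such that $[\ad(p)]$ is whole. The profile of every node in $W$ belongs to $P$.

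\emph{First: $P$ is small.} Otherwise, $\kappa$ many profiles $p$ share some whole cell, $[\sigma]=[\ad(p)]$. The set of these profiles is in $\C$, since it is definable from the sizes of the $\alpha$-cells and the small sequence of earlier $Q_\beta$s. It can be divided into two large parts in $\C$, for instance by taking alternate ranks among those of its members. By (S1) and (S2), each profile belongs to some node; and all but a small number of these nodes lie in $[\sigma]$. So (B2) divides $[\sigma]$ into two large parts, a contradiction.

\emph{Second: if $p\in P$, and the $\alpha$-cell $[\tau]$ is large but not whole, then $p(\tau)$ has a zero entry.} Suppose not. For some $\beta$, there are two large $\beta$-cells within $[\tau]$. Then there are two distinct loose $\beta$-profiles which determine $p$. If $p(\tau)$ has a small entry, place that side of the profile entirely within one of the two cells, or entirely within the other. If $p(\tau)=(\infty,\infty)$, let the inside be half of one of the two cells, or half of the other. By (S2), each of these $\beta$-profiles belongs to $\kappa$ many nodes of $[\ad(p)]$. So (B2) divides that cell into two large parts, a contradiction.

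\emph{Third: $W$ is small.} By the first claim, there is a small infinite regular cardinal $\lambda>2^{|\alpha|}$ which exceeds every small entry of every profile in $P$. Let $D_0$ consist of the seeds in $W$. Let $D_{\xi+1}$ consist of $D_\xi$, together with those sharp $z\in W$ whose exceptions in large $\alpha$-cells are fewer than $\lambda$ and all lie in $D_\xi$. Take unions at limits, and let $D=D_\lambda$. A sharp node of $W$ is determined by its extension; and this is determined by its defaults on the large $\alpha$-cells, its exceptions in those cells, and its intersection with the small $\alpha$-cells. Since $\kappa$ is inaccessible, every $D_\xi$ for $\xi\leq\lambda$ is small.

Suppose $z$ is the first-born node in $W\setminus D$. It is not a seed, so its blur and exceptions are older than it. Within a whole cell, all these older nodes are in $D$, and so are few. Within a large cell which is not whole, $z$ has no exceptions and only a small part of its blur, by the second claim. So $b_z$ is small, and therefore empty. Moreover, the exceptions of $z$ in large cells all lie in $D$, and there are fewer than $\lambda$ of them, by the choice of $\lambda$. Since $\lambda$ is regular, they all lie in one $D_\xi$ with $\xi<\lambda$. So $z\in D$, a contradiction. Hence $W=D$ is small.
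\end{proof}\noindent
It follows that a large class has $\kappa$ many large subclasses. Otherwise they would all be $\beta$-classes for a single $\beta$, and some large $\beta$-cell would be whole. So a large cell has $\kappa$ many subclasses which divide it into two large parts.

\begin{lem}\label{l:real}
Every large cell contains $\kappa$ many real nodes.
\end{lem}
\begin{proof}
Fix $\alpha$. A large $\alpha$-cell is already large at the end of stage $\alpha$. So it suffices to show, by induction on birth, that if $z$ is unreal and born by then, the $\alpha$-cell of $z$ contains $\kappa$ many real nodes.

Let $p$ be the $\alpha$-profile of $z$. I build a class $x$ with profile $p$, one $\alpha$-cell $[\tau]$ at a time. If $[\tau]$ is small, use $z^\bullet\cap[\tau]$, which is a class by Lemma \ref{l:unreal}. If $p(\tau)=(\infty,\infty)$, use a subclass which divides $[\tau]$ into two large parts. In any other large cell, use the default of $z$, with as many exceptions as $z$ has there, but all of them real. This is possible: if $z$ has an unreal exception in $[\tau]$, then $[\tau]$ contains $\kappa$ many real nodes, by the induction hypothesis.

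There are $\kappa$ many such classes $x$. If $z$ is blurred, we can vary one of the dividing subclasses. If $z$ is sharp, it has an unreal exception, which lies in a large cell, and we can vary the real exceptions there. By Lemma \ref{l:unreal}, these classes are the extensions of $\kappa$ many real nodes with profile $p$. All but a small number of them lie in $[\ad(p)]$, which is the cell of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $M$ consist of the real nodes, with $y\in z$ iff $y\in z^\bullet$. By Lemmas \ref{l:unreal} and \ref{l:real}, every class has the same size as its trace on $M$. So $M$ is extensional, its sets are exactly the traces of classes, and the $\alpha$-profile of a real node is the same whether computed in $M$ or among all nodes. Now (V1) is immediate, and (V2) follows from Lemma \ref{l:split}.

For (V3), let $u$ be a small family of sets, and let $Q\in\C$. The members of $u$ are all traces of $\alpha$-classes, for some $\alpha$. So whether $x\in Q[u]$ depends only on the $\alpha$-profile of $x$, by a condition in $\C$; and $Q[u]$ is a set by (B2). Conversely, consider the trace of an $\alpha$-class. Let $u$ list, for each $\beta<\alpha$, the set of real nodes whose digit at $\beta$ is $1$, and also the node named at step $\beta$, if there is one. The profile of $x$ over $u$ determines the digit of $x$ at each quantifier step, via $Q_\beta$. It also determines the digit at each naming step, since it tells us whether $x$ has the same members as the named node. By the closure properties of $\C$, our set is $Q[u]$ for some $Q\in\C$.

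For (V4), the initial nodes form a transitive copy of $V_\kappa$. Suppose some other element of $M$ is well-founded, and let $c$ be an $\in$-minimal one. All its members are initial. It cannot be small, or it would itself be initial. So for some $\alpha$, it includes the trace of a large $\alpha$-cell $[\sigma]$. Then $[\sigma]$ contains $\kappa$ many initial nodes, so we planted a seed $q_\sigma$ there. But $q_\sigma$ is real and not initial, and $q_\sigma\in c$; a contradiction.
\end{proof}

\section{Three-typed formulas}\label{a:three}
In this appendix I prove Theorem \ref{t:nf3}, and the upper bound in Theorem \ref{t:main}. Fix a Venn universe $M$ for $\C$. Say that a function $d'$ from $2^{I'}$ to sizes \emph{refines} a diagram $d$ on $I\subseteq I'$ iff summing $d'$ over the extensions of each $\sigma\in2^I$ gives $d(\sigma)$.

\begin{lem}\label{l:refine}
If $u$ is a small family of sets, then every refinement of its diagram, on any $I'\in V_\kappa$, is the diagram of a family of sets which extends $u$.
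\end{lem}
\begin{proof}
By (V1), it suffices to partition each region into sets of the prescribed sizes. For a small region this is trivial, since all small collections are sets. For a large region, first note that it has $\lambda$ many disjoint large subsets, for any small infinite $\lambda$. To see this, split it repeatedly, $\lambda$ times, splitting every large piece by (V2) and taking intersections at limits. At the end there are at most $2^\lambda$ pieces, so one is large; the pieces which were split off along its branch are as required. Now shrink those subsets which should be small, and give everything left over to one of those which should be large.
\end{proof}\noindent
Consider an assignment in $M$ to finitely many variables of types $0$, $1$ and $2$. By (V1) and (V3), there is a small family of sets, $u$, such that: the singleton of each type-$0$ value is some $u_i$; each type-$1$ value is some $u_i$; and each type-$2$ value is $Q[u\res J]$, for some $J$ and $Q\in\C$. The \emph{data} for the assignment are the diagram of $u$, together with these indices $i$ and pairs $(J,Q)$. They are all sets or classes of $(V_\kappa,\C)$.

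\begin{lem}\label{l:translate}
For each formula $\phi$ with types among $0,1,2$, there is a formula $\phi^\circ$ of class theory, depending only on $\phi$, such that $\phi$ holds of an assignment in $M$ iff $\phi^\circ$ holds in $(V_\kappa,\C)$ of any data for that assignment.
\end{lem}
\begin{proof}
Eliminate identities of type $2$ using Extensionality, and proceed by induction on $\phi$. Identities of types $0$ and $1$, and membership between those types, say that certain regions are empty. A type-$1$ value $u_i$ belongs to $Q[u\res J]$ iff its profile over $u\res J$ is in $Q$; and that profile can be computed from the diagram of $u$. Connectives are trivial.

By Lemma \ref{l:refine}, an existential quantifier of type $1$ can be replaced with `there is a refinement of the diagram by one new index'. For type $0$, add that the new index has size $1$. By Lemma \ref{l:refine} and both directions of (V3), an existential quantifier of type $2$ can be replaced with `there is a refinement of the diagram on some $I'$, and some $J\subseteq I'$, and some class $Q$'.
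\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nf3}]
Consider the axiom of $\NF_3$ which says that $\{x:\phi\}$ exists, and choose $u$ to provide data for the parameters. If $x$ has type $0$, then the diagram obtained by adding $\{x\}$ to $u$ depends only on the region in which $x$ lies. So $\{x:\phi\}$ is a union of regions, by Lemma \ref{l:translate}, and is a set by (V1). If $x$ has type $1$, then the diagram obtained by adding $x$ to $u$ is, in effect, the profile of $x$ over $u$. So $\{x:\phi\}=Q[u]$, where $Q$ is the set of profiles which satisfy $\phi^\circ$. One instance of class comprehension puts $Q$ in $\C$, and then $Q[u]$ is a set by (V3).

As for Church's axioms: every countable collection is a set, so a set which is well-founded in the sense of Definition \ref{d:wf} really is well-founded. By (V4), these sets form a copy of $V_\kappa$, and satisfy ZFC. Low Replacement and Dependent Choice hold because every small collection is a set. For Union, the union of $Q[u]$ consists of the regions of $u$ which meet some member of $Q[u]$; for if a member meets a region, then exchanging two objects of that region shows that every object of the region lies in some member.
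\end{proof}

\begin{cor}\label{c:upper}
If $\KM$ is consistent, then so is $\CQ_3$, together with the claim that the well-founded sets satisfy $V=L$.
\end{cor}
\begin{proof}
Work in the theory of Fact \ref{f:marek}, and let $\kappa$ be inaccessible. Then $V_\kappa\models V{=}L$; and $V_\kappa$, with all of its subsets as classes, satisfies each axiom of $\KM$. Fix finitely many axioms $\theta$ of $\NF_3$. Close $V_\kappa$, in $\kappa$ rounds, under small sequences and under $L$-least witnesses for the subformulas of the corresponding $\theta^*$s and of a finite axiomatization of $\GB$. This gives a stock which satisfies those $\theta^*$s. By Theorems \ref{t:exist} and \ref{t:nf3}, we have a model of the $\theta$s and of all of Church's axioms, whose well-founded part is $V_\kappa$. The result follows by compactness.
\end{proof}

\section{Low sets and classes}\label{a:classes}
It remains to prove the negative results. I start with some basic properties of low sets.

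\begin{lem}[$\CQ_2$]\label{l:basic}\leavevmode
\begin{enumerate}
\item Definable subcollections and images of low sets are low sets, and definable functions on low sets are sets.
\item Every low set of well-founded sets is well-founded.
\item Every low set is in bijection with exactly one cardinal.
\end{enumerate}
\end{lem}
\begin{proof}
Call a transitive set a \emph{witness} iff its non-empty subsets have $\in$-minimal members. If $t$ is a witness and $b\subseteq t$, then $t\cup\{b\}$ is a witness. So subsets of witnesses, and hence of well-founded sets, are well-founded. Now (1) follows by applying Low Replacement to maps of the form $x\mapsto\langle x,F(x)\rangle$.

For (2), let $b$ be such a set, and let $t=\bigcup\{V_{\mathrm{rank}(y)+1}:y\in b\}$, using (1) and Union. Any non-empty subset of $t$ meets some $V_\alpha$, and so has a minimal member by Foundation among the well-founded sets. So $t$ is a witness, and $b\subseteq t$.

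For (3), well-order the domain of a function onto the low set, and choose least preimages. The cardinal is unique, since a bijection between cardinals is well-founded by (2).
\end{proof}\noindent
So the well-founded sets satisfy Separation and Replacement for all formulas. In particular, we may use induction on $\omega$ for unstratified formulas.

\begin{prop}\label{p:four}
$\CQ_4$ is inconsistent.
\end{prop}
\begin{proof}
By Facts \ref{f:grishin} and \ref{f:T}, we have $T$ and $\Omega$. By induction, for every $n\in\omega$ there is a unique finite sequence $\Omega,T\Omega,\dots,T^n\Omega$, and it is strictly decreasing. By Low Replacement, $\{T^n\Omega:n\in\omega\}$ is a set. But it has no least member.
\end{proof}\noindent
From now on, I work in $\CQ_3$. Kuratowski pairs use up too many types, so relations need a different coding. Say that sets $e,G,H$ \emph{code} the relation which holds between $a$ and $b$ iff
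\[(\exists c\in e)(\{a,c\}\in G\land\{c,b\}\in H).\]
This is a three-typed formula, with $a,b,c$ of type $0$, and $e$ of type $1$, and $G,H$ of type $2$. Every definable relation on a low set $x$ is the restriction to $x$ of a coded relation. Indeed, let $e$ be a set of ordinals, disjoint from $x$, with one member $c$ for each related pair $\langle a,b\rangle$; and put $\{a,c\}$ in $G$ and $\{c,b\}$ in $H$. All three sets exist by Lemma \ref{l:basic}. So three-typed formulas can quantify over all relations on a low set.

\begin{proof}[Proof of Proposition \ref{p:low}]
Given a set $G$, write $a<_Gb$ iff $(\exists g\in G)(a\in g\land b\notin g)$. Say that $G$ \emph{well-orders} $x$ iff $<_G$ linearly orders $x$ and every non-empty subset of $x$ has a $<_G$-least member. This is three-typed, with $x$ of type $1$. Every low set is well-ordered by some $G$, namely the set of initial segments of one of its well-orderings. If no other sets are, then the low sets form a set.

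So suppose $G$ well-orders $x$, and $x$ is not low. Each proper initial segment $\{b\in x:b<_Ga\}$ is a set. If some of these are not low, then there is a shortest one which is not; otherwise Dependent Choice yields a descending sequence, whose range is a subset of $x$ with no least member. So $G$ well-orders a set $k$ which is not low, but whose proper initial segments are all low. Each of those segments is isomorphic to an ordinal. These ordinals are unbounded, or $k$ would be low by Lemma \ref{l:basic}. Hence a set is low iff there is a coded bijection between it and some proper initial segment of $k$. This is a three-typed condition, with parameters $k$ and $G$. So again the low sets form a set.

Call that set $t_0$, and let $t_{n+1}=\{x\in t_0:x\subseteq t_n\}$. By induction and Low Replacement, $\{t_n:n\in\omega\}$ is a set. Its intersection, $h$, is a transitive set of low sets, and it contains every well-founded set. If all its members were well-founded, then $h$ would be a witness, as in Lemma \ref{l:basic}. So $h$ would be well-founded, and $h\in h$, which is absurd.
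\end{proof}

\begin{proof}[Proof of Theorem \ref{t:classes}]
Separation and Replacement hold by Lemma \ref{l:basic}. For comprehension, I translate the two-sorted language into three-typed formulas, with the set of all low sets as a parameter of type $2$.

A \emph{picture} is a low set, with a coded well-founded extensional relation on it and a distinguished point. By Lemma \ref{l:basic} and the Mostowski collapse, every picture depicts a well-founded set, and every well-founded set has a picture. Quantification over pictures is three-typed. So are `depicts the same set as' and `depicts a member of the set depicted by', since these can be expressed by quantifying over isomorphisms between parts of pictures. Hence every first-order statement about well-founded sets has a three-typed translation.

Next, `the low set $y$ has cardinality $\aleph_\alpha$' is three-typed, where $y$ has type $1$ and $\alpha$ is given by a picture. It says that $y$ is in bijection with the predecessors of the distinguished point in some picture of $\aleph_\alpha$. So `$\alpha\in C^\dagger$' is three-typed, with $C$ of type $2$; and we can translate class quantifiers as quantifiers of type $2$.

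Given any two-sorted formula $\psi(\alpha)$, with parameters, $\NF_3$ now supplies the set $C$ of all low sets whose cardinality is $\aleph_\alpha$ for some $\alpha$ such that $\psi(\alpha)$. Then $C^\dagger=\{\alpha:\psi(\alpha)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For (1), $\CQ_2$ obviously interprets ZFC. For the converse, use Church's interpretation, in the form given by Button (2021, Part 3, \S D.1). It satisfies $\NF_2$ and Union, and it is a Church--Oswald interpretation. Any such interpretation satisfies Well-founded ZFC and Low Replacement by definition; and it satisfies Dependent Choice, since ZFC proves Dependent Choice for definable relations, by reflection.

For (2), the upper bounds are Corollary \ref{c:upper}. For the lower bounds, use Theorem \ref{t:classes}. There is a definable bijection between $L$ and the ordinals, so impredicative comprehension for classes of ordinals yields a satisfaction class for $L$ in the usual way. Since Separation and Replacement apply to formulas which mention that class, it makes every theorem of ZFC true. So ZFC is consistent. If $V=\HOD$ holds among the well-founded sets, then there is a definable bijection between all of them and the ordinals. Classes of ordinals then code classes of arbitrary well-founded sets, and we have an interpretation of $\KM$, including Global Choice.

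Clause (3) is Proposition \ref{p:four}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:co}]
As just noted, a Church--Oswald interpretation of $\NF_3$ would be an interpretation of $\CQ_3$, since $\NF_3$ proves Union. Any interpretation of $\CQ_3$ in ZFC would yield an interpretation of $\ZFC+\mathrm{Con}(\ZFC)$ in ZFC. If ZFC is consistent, this contradicts Feferman's (1960) form of the second incompleteness theorem.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Boffa, M. and Crabb\'e, M. (1975). Les th\'eor\`emes 3-stratifi\'es de $\NF_3$. \emph{Comptes Rendus de l'Acad\'emie des Sciences de Paris, S\'erie A} 280.

Button, T. (2021). Level Theory, Parts 1--3. Preprint; published in the \emph{Bulletin of Symbolic Logic}.

Button, T. (2025). Wand/Set Theories: a realization of Conway's mathematicians' liberation movement, with an application to Church's set theory with a universal set. \emph{Journal of Symbolic Logic}.

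Church, A. (1974). Set theory with a universal set. In \emph{Proceedings of the Tarski Symposium}, American Mathematical Society, 297--308.

Feferman, S. (1960). Arithmetization of metamathematics in a general setting. \emph{Fundamenta Mathematicae} 49, 35--92.

Forster, T. (1995). \emph{Set Theory with a Universal Set}, 2nd edition. Oxford University Press.

Forster, T. (2001). Church's set theory with a universal set. In \emph{Logic, Meaning and Computation: Essays in Memory of Alonzo Church}, Kluwer.

Forster, T. (2008). The iterative conception of set. \emph{Review of Symbolic Logic} 1, 97--110.

Grishin, V. N. (1969). Consistency of a fragment of Quine's NF system. \emph{Soviet Mathematics Doklady} 10.

Grishin, V. N. (1972). The equivalence of Quine's NF system to one of its fragments (in Russian). \emph{Nauchno-Tekhnicheskaya Informatsiya}, Series 2.

Holmes, M. R. and Wilshaw, S. (2015, and later revisions). New Foundations is consistent. arXiv:1503.01406.

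Marek, W. and Mostowski, A. (1975). On extendability of models of ZF set theory to the models of Kelley--Morse theory of classes. In \emph{Lecture Notes in Mathematics} 499, Springer.

Mitchell, E. (1976). \emph{A Model of Set Theory with a Universal Set}. PhD thesis, University of Wisconsin, Madison.

Mostowski, A. (1957). On a generalization of quantifiers. \emph{Fundamenta Mathematicae} 44, 12--36.

Oswald, U. (1976). \emph{Fragmente von `New Foundations' und Typentheorie}. PhD thesis, ETH Z\"urich.

Pabion, J.-F. (1980). $\mathrm{TT}_3\mathrm{I}$ est \'equivalent \`a l'arithm\'etique du second ordre. \emph{Comptes Rendus de l'Acad\'emie des Sciences de Paris, S\'erie A} 290.

Rosser, J. B. and Wang, H. (1950). Non-standard models for formal logics. \emph{Journal of Symbolic Logic} 15, 113--129.

Sheridan, F. (2016). A variant of Church's set theory with a universal set in which the singleton function is a set. \emph{Logique et Analyse} 59.

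Williams, K. J. (2018). \emph{The Structure of Models of Second-order Set Theories}. PhD thesis, City University of New York.

\endgroup
\end{document}
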